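\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\lcw}{lcw}

\title{A greedy proof of Lozin's theorem\\ on the clique-width of unit interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lozin proved that every proper hereditary subclass of the unit interval graphs has bounded clique-width. We give a short, self-contained proof whose main tool is the greedy test for whether one word is a subsequence of another. It shows that excluding a $k$-vertex unit interval graph bounds the linear clique-width by $4k$. The original bound on clique-width was cubic in $k$, and linear growth is best possible.
\end{abstract}

\section{Introduction}

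Graphs are finite and simple. A graph is a \emph{unit interval graph} if its vertices $v$ can be assigned real numbers $x_v$ so that distinct $u,v$ are adjacent exactly when $|x_u-x_v|\le 1$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A class is \emph{hereditary} if it is closed under taking induced subgraphs.

The \emph{clique-width} $\cw(G)$ is the least number of labels needed to build $G$ with four operations: create a labelled vertex; take a disjoint union; join all vertices of one label to all vertices of another; rename a label. The \emph{linear clique-width} $\lcw(G)$ is defined in the same way, except that each disjoint union must add a single new vertex. Thus $\cw(G)\le\lcw(G)$.

\begin{theorem}\label{main}
Let $H$ be a unit interval graph with $k\ge1$ vertices. Every $H$-free unit interval graph $G$ satisfies $\cw(G)\le\lcw(G)\le 4k$.
\end{theorem}

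A proper hereditary subclass of the unit interval graphs omits some unit interval graph $H$, and then all its members are $H$-free. So Theorem~\ref{main} gives Lozin's theorem: \emph{every proper hereditary subclass of the unit interval graphs has bounded clique-width.}

\paragraph{Previous work.}
Golumbic and Rotics~\cite{GR} showed that unit interval graphs have unbounded clique-width. Lozin~\cite{L07,L11} proved the theorem just stated; the bound in~\cite{L07} is $12k^3+O(k^2)$. His proof establishes a canonical partition into cliques and a universal graph, and reduces to prime graphs. It then applies Menger's theorem to an auxiliary plane graph of clusters, analyses a separating curve, and assembles the resulting pieces with a composition lemma.

Brignall and Cocks adapted the cluster and Menger argument to many bipartite classes~\cite{BC22}. They later gave a different proof within a general framework that includes unit interval graphs, and it also bounds linear clique-width~\cite{BC23}. That proof starts from an embedding in a universal grid-like graph and uses ``veins and slices'' and a vertex colouring to divide the graph into ``panels''. Collins, Foniok, Korpelainen, Lozin and Zamaraev~\cite{CFKLZ} have a short argument for classes whose consecutive layers are joined by matchings or their complements, but it does not cover unit interval graphs.

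\paragraph{What is new.}
We keep Lozin's plan of finding a cut with few neighbourhood types in every band of $k$ consecutive layers. The new point is how the cut is found. Write $G$ and $H$ as words and search greedily for a shifted copy of the word of $H$ in the word of $G$. The search fails, and \emph{the record of the letters it was waiting for is the cut}. We pass from each cut to the next one vertex at a time, so a single count finishes the proof.

The argument needs no prime graphs, auxiliary graph, disjoint paths, planarity or composition lemma, and it uses no outside result. It also gives a bound linear in $k$, which to our knowledge is new. Sections~\ref{prelim} and~\ref{proof} contain the whole proof. Section~\ref{extra} is supplementary: it shows that the bound is optimal up to a constant factor and that it also holds for bipartite permutation graphs.

\section{Words and vertex orders}\label{prelim}

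For a word $w=w_1\dots w_n$ whose letters are integers, let $G(w)$ be the graph on the positions $1,\dots,n$ in which
\begin{equation}\label{rule}
p<q\ \text{ are adjacent}\quad\Longleftrightarrow\quad w_p-w_q\in\{0,1\}.
\end{equation}
Subsequences of $w$ give induced subgraphs, and adding a constant to all letters does not change the graph.

This is a letter graph in the sense of Petkov\v{s}ek~\cite{P}. The next lemma is essentially the grid representation of~\cite{L07,HMP}, written as a word. We obtain it by sorting fractional parts, a device also used in~\cite{GHK}.

\begin{lemma}\label{word}
Every unit interval graph with $n\ge1$ vertices is isomorphic to $G(w)$ for a word $w\in\{1,\dots,n\}^n$ with $w_{p+1}\ge w_p-1$ for all $p<n$.
\end{lemma}

\begin{proof}
Shrinking every gap longer than $1+1/n$ between consecutive points $x_v$ to length $1+1/n$ changes no adjacency. The points then span less than $n$, so we may assume that they lie in $[1,n+1)$. List them as $x_1,\dots,x_n$ by increasing fractional part, with larger points first in case of a tie, and put $w_p=\lfloor x_p\rfloor$. For $p<q$ we have $x_p-x_q=w_p-w_q-\delta$, where $0\le\delta<1$, and where $w_p\ge w_q$ if $\delta=0$. Hence $|x_p-x_q|\le1$ exactly when $w_p-w_q\in\{0,1\}$.

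If $w_{p+1}\le w_p-2$ for some $p$, swap these two letters. The two vertices are nonadjacent in either order, so the word still represents the same graph. Each swap makes the word lexicographically smaller, so eventually no such $p$ remains.
\end{proof}

For $X\subseteq V(G)$, call two vertices of $X$ \emph{$X$-similar} if they have the same neighbours outside $X$. Let $\mu(X)$ be the number of similarity classes. The following fact is standard; compare~\cite{Gu,LRa}.

\begin{lemma}\label{order}
Let $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_N=V(G)$, where each step adds at most one vertex. If $\mu(X_i)\le m$ for all $i$, then $\lcw(G)\le m+1$.
\end{lemma}

\begin{proof}
Suppose $G[X_i]$ has been built with one label for each similarity class, and $X_{i+1}$ adds a vertex $v$. Create $v$ with an unused label. Since $v\notin X_i$, it is adjacent to all or none of each class, so joins produce exactly its edges to $X_i$. Vertices that are $X_i$-similar are also $X_{i+1}$-similar, so by merging labels we again get one label for each class.
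\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Write $H=G(h_1\dots h_k)$ and $G=G(w_1\dots w_n)$ as in Lemma~\ref{word}.

\paragraph{The search.}
For each integer $j$, search greedily for the subsequence $h_1+jk,\dots,h_k+jk$ in $w$. That is, read $w$ from left to right, waiting at first for $h_1+jk$, and each time the awaited letter is read, start waiting for the next one. Since $G$ is $H$-free, at most $k-1$ letters are found. Let $f_j(p)$ be the letter awaited on arrival at position $p$. Then $jk<f_j(p)\le(j+1)k$.

\paragraph{The cuts.}
For an integer $j$ and $0\le t\le n$, put
\[
X_{j,t}=\{p: w_p<f(p)\},\qquad\text{where}\quad
f(p)=\begin{cases}f_j(p)&\text{if }p\le t,\\ f_{j+1}(p)&\text{if }p>t.\end{cases}
\]
Since $f_j<f_{j+1}$, we have
\[
X_{j,n}\subseteq X_{j,n-1}\subseteq\dots\subseteq X_{j,0}=X_{j+1,n},
\]
and each step adds at most one vertex. Together these chains lead from $X_{-1,n}=\emptyset$ to $X_{n,n}=V(G)$. By Lemma~\ref{order}, it suffices to fix $X=X_{j,t}$, with its function $f$, and prove $\mu(X)\le4k-1$.

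\paragraph{The count.}
Call a position $p$ a \emph{hit} if $w_p=f(p)$. Every hit is a letter found by one of the two searches, so there are at most $2k-2$ hits. Moreover,
\begin{equation}\label{drop}
\text{if } f(p+1)<f(p),\ \text{ then $p$ is a hit and } f(p+1)=f(p)-1.
\end{equation}
Indeed, a search changes its awaited letter only on finding it, we have $h_{i+1}\ge h_i-1$, and the switch from $f_j$ to $f_{j+1}$ is an increase.

\medskip
\noindent\textbf{Claim.} \emph{If $p<q$ are vertices of $X$ with the same letter $a$, and no hit between them has letter $a+1$, then $p$ and $q$ are $X$-similar.}

\medskip
Let $z\notin X$. If $z<p$ or $z>q$, then by~\eqref{rule} $z$ is adjacent to both or neither of $p,q$. Suppose $p<z<q$. As $p\in X$, we have $f(p)\ge a+1$. By~\eqref{drop}, $f$ can fall below $a+1$ only just after a hit with letter $a+1$. Hence $w_z\ge f(z)\ge a+1$. Equality cannot hold throughout, since $z$ would be such a hit. So $w_z\ge a+2$, and $z$ is adjacent to neither $p$ nor $q$. This proves the claim.

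\medskip
Every vertex outside $X$ has letter greater than $jk$. So the vertices of $X$ with letter less than $jk$ have no neighbours outside $X$, and they lie in one class. Every other vertex of $X$ has one of the $2k$ letters $jk,\dots,(j+2)k-1$. Group these vertices by letter, and split the group of each letter $a$ at the hits with letter $a+1$. Each hit creates at most one extra group, and by the claim each resulting group lies in one class. Therefore
\[
\mu(X)\le 1+2k+(2k-2)=4k-1 .
\]
This proves Theorem~\ref{main}. \qed

\section{Two supplements}\label{extra}

\subsection*{The linear order is optimal}

It is known that the clique-width of powers of long paths grows linearly with the exponent~\cite{GR}. We include a short proof for completeness.

\begin{proposition}\label{lower}
For every $d\ge1$ there is a $K_{d+2}$-free unit interval graph of clique-width at least~$d$.
\end{proposition}

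\begin{proof}
Let $N=6d^3$, and join two elements of $V=\{1,\dots,N\}$ if they differ by at most $d$. This is a $K_{d+2}$-free unit interval graph. Suppose it has an expression with fewer than $d$ labels. Descend through the expression, always entering the larger side of a union, until the vertex set $X$ of the current subexpression has size at most $2N/3$. Then $|X|\ge N/3$. Vertices with equal labels in this subexpression are $X$-similar, so $\mu(X)<d$.

A similarity class with a neighbour outside $X$ has at most $2d$ vertices, since all degrees are at most $2d$. So fewer than $2d^2$ vertices of $X$ have a neighbour outside $X$. Cut $V$ into blocks of $d$ consecutive integers. Blocks are cliques, so fewer than $2d^2$ of them meet both $X$ and $V\setminus X$, and these cover fewer than $N/3$ vertices. Hence some block lies in $X$ and another lies in $V\setminus X$. By symmetry, assume that the first is to the left of the second.

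Walking from the first block to the second in steps of $d$, we find in each residue class modulo $d$ a vertex $x\in X$ with $x+d\in V\setminus X$. The largest neighbour of $x$ outside $X$ is $x+d$, so these $d$ vertices are pairwise dissimilar. This contradicts $\mu(X)<d$.
\end{proof}

Thus $4k$ in Theorem~\ref{main} cannot be replaced by anything less than $k-2$. Theorem~\ref{main} and Proposition~\ref{lower} together give a self-contained proof that the unit interval graphs are a \emph{minimal} hereditary class of unbounded clique-width, and of unbounded linear clique-width.

\subsection*{Bipartite permutation graphs}

Lozin~\cite{L11} also proved his theorem for bipartite permutation graphs. Our proof gives $\lcw(G)\le4|V(H)|$ whenever $G$ and $H$ are nonempty bipartite permutation graphs and $G$ is $H$-free.

To see this, define $G'(w)$ by replacing $\{0,1\}$ with $\{1\}$ in~\eqref{rule}. Lozin and Rudolf~\cite{LRu} proved that every $n$-vertex bipartite permutation graph is an induced subgraph of the graph on $\{1,\dots,n\}^2$ whose edges join $(a+1,i)$ to $(a,i')$ for $i\le i'$. That graph is $G'(u)$, where $u$ consists of $n$ copies of the word $n,n-1,\dots,1$. Taking a subsequence of $u$ and swapping letters as before gives Lemma~\ref{word} for these graphs, with $G'$ in place of $G$. Section~\ref{proof} uses only two features of~\eqref{rule}: adjacency of $p<q$ depends only on $w_p-w_q$, and there is no edge when $|w_p-w_q|\ge2$. Both hold for $G'$, so the proof applies unchanged.

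\end{document}
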